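\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\dmin{d_{\rm min}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Optimal Geographical Embedding of Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scale-free network, $P(k)\propto k^{-\lambda}$, can be embedded in a $d$-dimensional lattice by giving each node of degree $k$ a range $Ak^{1/d}$. A scaling argument predicted that chemical distance grows as $r^{\dmin}$, with $\dmin=(\lambda-2)/(\lambda-1-1/d)$, but on the infinite lattice independent degrees are now known to give at least linear growth. We determine the least possible exponent when the degrees may be spatially correlated. If their $q$-point correlations are bounded and $\lambda>2$, it equals $q(\lambda-2)/[q(\lambda-2)+1-1/d]$, and the original algorithm attains it. The predicted formula is the case $q=1$, the exact minimum over all homogeneous placements of the degrees. Correlations also remove the degree cutoff. For every $\lambda>1$ we construct a connected network that realizes all degrees within the prescribed ranges and has $\dmin=(\lambda-1)/(\lambda-1/d)$, and we prove that this value is optimal.

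\medskip\noindent
{\it Keywords:} scale-free, networks, embedding, lattice, chemical distance
\end{abstract}

\section{Introduction}

Airline routes, the routers of the Internet and the neurons of a brain form networks whose nodes have definite positions, and whose links cost more the longer they are~\cite{barthelemy}. The degrees in such networks often vary widely, and are commonly modeled by a {\em scale-free} distribution~\cite{ab},
\begin{equation}\label{P}
P(k)\propto k^{-\lambda},\qquad k=m,m+1,\dots
\end{equation}
Without geometry, a random network of this kind is a small world. It is natural to ask how much of this survives when the links must be short.

Rozenfeld, Cohen, ben-Avraham and Havlin took up the question in~\cite{rcbh,brch}. They assigned independent degrees to the sites of a lattice, allowed a site of degree $k$ to reach a distance $Ak^{1/d}$, and joined the sites greedily. They drew two main conclusions. First, an infinite network with unbounded degrees loses the tail of its distribution to a cutoff. Second, the {\em chemical distance} $l$, the least number of links between two sites, grows with their Euclidean distance $r$ as $l\sim r^{\dmin}$, where
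\begin{equation}\label{old}
\dmin=\frac{\lambda-2}{\lambda-1-1/d}\;.
\end{equation}
This formula came from a scaling argument, aimed at finite lattices on which the cutoff is not felt, and from simulations.

Both subjects have since been studied rigorously. Deijfen, Meester and Jonasson showed how to realize independent degrees without a cutoff when link lengths are unrestricted~\cite{dm,dj,jonasson}. For independent ranges and $\lambda>2$, Hirsch proved that $l$ is at least linear in $r$ up to logarithms~\cite{hirsch}. L\"uchtrath removed the logarithms, for all homogeneous networks with rare long links and a polynomial decay of correlations between distant boxes~\cite{luchtrath}. Thus~(\ref{old}) is not the asymptotic exponent for independent degrees on an infinite lattice.

These results rest on independence, or on strong decorrelation. Yet the hubs of a planned network are not scattered at random. They may, for instance, line up along routes. This leaves open how short chemical distances can be, given only the degree distribution and the ranges.

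In this paper we answer that question. We show that for $\lambda>2$ and degrees with bounded $q$-point correlations, the least exponent is exactly
\begin{equation}\label{thetaq}
\theta_q=\frac{q(\lambda-2)}{q(\lambda-2)+1-1/d}\;,\qquad q=1,2,\dots
\end{equation}
The case $q=1$ puts no restriction on the correlations and is Eq.~(\ref{old}), while $\theta_q\to1$ as $q\to\infty$. We also show that the cutoff can be removed for every $\lambda>1$, keeping the range rule, and that the least exponent is then exactly
\begin{equation}\label{thetastar}
\theta_*=\frac{\lambda-1}{\lambda-1/d}\;.
\end{equation}
In Section~\ref{limits} we define the problem and prove the lower bounds. Section~\ref{roads} introduces a geometric construction, which we use in Section~\ref{greedy} to attain~(\ref{thetaq}) with the algorithm of~\cite{brch}, and in Section~\ref{exact} to attain~(\ref{thetastar}). Related work and open questions are taken up in Section~\ref{discussion}.

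\section{The embedding algorithm and its limits}\label{limits}

We work on the infinite lattice $\Z^d$, $d\geq2$, with $A$ fixed. Write $|x|$ for the Euclidean norm, $\|x\|$ for the maximum norm, and $B_R$ for the ball $|x|\leq R$. The letters $C,c$ denote positive constants that may change from line to line. They may depend on the fixed parameters of the problem, but not on sites or lengths. We write $f\asymp g$ for $cg\leq f\leq Cg$. Networks have no multiple links or self-links.

A {\em placement} is a random assignment of degrees $k_x$ to the sites, in which each $k_x$ has the distribution~(\ref{P}). It is {\em homogeneous} if its law is invariant under translations. The {\em range} of $x$ is $r_x=Ak_x^{1/d}$, so that
\begin{equation}\label{tail}
\Pr(r_x\geq s)\leq Cs^{-\alpha},\qquad\alpha=d(\lambda-1).
\end{equation}
A placement is {\em $q$-bounded} if, for all distinct sites $x_1,\dots,x_q$ and all values $j_1,\dots,j_q\geq m$,
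\begin{equation}\label{g}
g_q=\frac{\Pr(k_{x_1}=j_1,\dots,k_{x_q}=j_q)}{P(j_1)\cdots P(j_q)}\leq C .
\end{equation}
Every placement is $1$-bounded. Independent degrees have $g_q=1$ for all $q$.

In the algorithm of~\cite{brch} the sites take turns in random order. In its turn, $x$ links to other sites in order of distance, until it has $k_x$ links (it is {\em saturated}) or has exhausted its range. It skips sites that are saturated or whose range does not extend past $x$. The outcome has two properties:
\begin{itemize}
\item[(a)] Every link $xy$ has $|x-y|\leq\min(r_x,r_y)$.
\item[(b)] If $|x-y|<\min(r_x,r_y)$ and neither site ends up saturated, then $x$ and $y$ are linked.
\end{itemize}
We say that a network has $\dmin=\theta$ on a cluster $\mathcal C$ if $\Pr(0,x\in\mathcal C)$ stays away from zero as $|x|\to\infty$, and
\begin{equation}\label{def}
\lim_{K\to\infty}\limsup_{|x|\to\infty}\Pr\Big(0,x\in\mathcal C,\ \ \frac{l(0,x)}{|x|^\theta}\notin[K^{-1},K]\Big)=0 .
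\end{equation}
Thus $l$ is determined up to constant factors. For $R,t\geq1$, let $E(R,t)$ be the event that a path of at most $t$ links leads from the origin out of $B_R$.

\paragraph{The bound from correlations.}
Let $\lambda>2$, so that $\alpha>d$. Suppose that for some integer $q\geq1$ and some $\beta>0$,
\begin{equation}\label{H}
\Pr(r_{x_1}\geq s,\dots,r_{x_q}\geq s)\leq Cs^{-qd-\beta}
\end{equation}
for all $s\geq1$ and all distinct sites. A $q$-bounded placement satisfies this with $\beta=q(\alpha-d)$. Of the wiring we assume only that each link has $|x-y|\leq\max(r_x,r_y)$, which is weaker than~(a). We estimate $\Pr E(R,t)$ for $t\leq R/64$.

We first discard very large ranges. Put $\rho=R/(64q)$. By~(\ref{tail}), the probability that some site $z$ has $r_z\geq\max(\rho,|z|-R)$ is at most
\[
CR^d\rho^{-\alpha}+C\sum_{|z|>2R}|z|^{-\alpha}\leq CR^{d-\alpha}.
\]
Suppose that there is no such site and that $E(R,t)$ occurs. Take a self-avoiding path $0=x_0,\dots,x_n$, with $n\leq t$, of which only $x_n$ lies outside $B_R$. The sites in $B_R$ have ranges below $\rho$. So does $x_n$, for otherwise $r_{x_n}\geq|x_n-x_{n-1}|\geq|x_n|-R$, which we have excluded. The path therefore stays in $B_{2R}$. Its Euclidean length is at most $2\Lambda$, where $\Lambda=\sum_ir_{x_i}$, and hence $\Lambda>R/2$.

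Put $v=R/(32t)$. The sites of the path with ranges below $v$ contribute at most $(t+1)v\leq R/16$ to $\Lambda$. For $j\geq0$ set
\[
s_j=2^jv,\qquad \Delta_j=16q(j+1)^2s_j,\qquad\text{so that}\quad\sum_j\frac{s_j}{\Delta_j}\leq\frac1{8q}.
\]
Let $N_j$ be the number of sites of the path with ranges in $[s_j,2s_j)$. Let $X_j$ be the number of ordered $q$-tuples of distinct lattice sites with ranges at least $s_j$, of which the first lies in $B_{2R}$ and the others lie within $\Delta_j$ of the first. Note that $X_j$ does not depend on the path.

List the $N_j$ sites in the order visited, and cut the list into consecutive batches of $q$, leaving fewer than $q$ over. The stretches of the path spanned by different batches share no link, so at most $2\Lambda/\Delta_j$ of them are longer than $\Delta_j$. Every other batch is counted by $X_j$. Thus
\[
N_j\leq q\,(X_j+2\Lambda/\Delta_j+1).
\]
Also $N_j=0$ unless $s_j<\rho$. Multiplying by $2s_j$ and summing, with $Y=\sum_js_jX_j$, we get
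\[
\Lambda\leq\frac R{16}+2qY+\frac\Lambda2+4q\rho=\frac R8+2qY+\frac\Lambda2 .
\]
Since $\Lambda>R/2$, this forces $Y>R/(16q)$. On the other hand, (\ref{H}) gives
\[
\langle Y\rangle\leq C\sum_js_jR^d\Delta_j^{d(q-1)}s_j^{-qd-\beta}
\leq CR^dv^{1-d-\beta}\sum_j\frac{(j+1)^{2d(q-1)}}{2^{j(\beta+d-1)}},
\]
and the last sum converges. By Markov's inequality,
\begin{equation}\label{bound1}
\Pr E(R,t)\leq C\,\frac{t^{\beta+d-1}}{R^\beta}+\frac C{R^{\alpha-d}} .
\end{equation}
For $t>R/64$ the first term is at least a constant, so (\ref{bound1}) holds for all $t\geq1$. The right side is small when $R$ is large and $t$ is a small multiple of $R^\theta$, where
\begin{equation}\label{theta}
\theta=\frac{\beta}{\beta+d-1}.
\end{equation}
Taking $R=2^i$ and $t=R^\theta/i$, the Borel--Cantelli lemma also shows that, almost surely,
\begin{equation}\label{as}
l(0,x)\geq c\,|x|^\theta/\ln|x|\qquad\text{for all large }|x|.
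\end{equation}
For $\beta=q(\alpha-d)$ the exponent~(\ref{theta}) is $\theta_q$. In other words, {\em for $\lambda>2$, no wiring of a $q$-bounded placement with links $|x-y|\leq\max(r_x,r_y)$ has $\dmin<\theta_q$.}

\paragraph{The bound for exact embeddings.}
Call a network {\em exact} if it obeys (a) and every site $x$ has exactly $k_x$ links. We now allow any $\lambda>1$ and any placement.

In an exact network hubs come in crowds. Let $s\leq r_z<2s$, so that $k_z\geq(s/A)^d$, and put $c_1=1/(6A)$. At most $(3c_1s)^d\leq k_z/2$ other sites lie within $c_1s$ of $z$. Hence at least $k_z/2$ neighbors of $z$ lie at distances between $c_1s$ and $2s$, and by (a) their ranges are at least $c_1s$. Now fix a cube of side $s\geq1$. By~(\ref{tail}), the mean number of sites within $2s$ of the cube with ranges at least $c_1s$ is at most $Cs^{d-\alpha}$. By Markov's inequality, the cube contains a site with range in $[s,2s)$ with probability at most $Cs^{-\alpha}$.

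Let $t\leq R/2$, and put $v=R/(2t)$ and $s_j=2^jv$. On $E(R,t)$ take a path as before. By (a), the intervals $[\,|x_i|,|x_i|+r_{x_i}]$, $i<n$, cover $[0,R]$. Those with $r_{x_i}<v$ cover a length at most $R/2$. For each $j$, tile space with cubes of side $s_j$. All the sites of one cube with ranges in $[s_j,2s_j)$ together cover at most $C\min(R,s_j)$ of $[0,R]$. Summing over the cubes that meet $B_R$ and contain such a site, we bound the length so covered by a variable of mean at most
\[
C\sum_j(1+R/s_j)^d\min(R,s_j)\,s_j^{-\alpha}\leq CR^dv^{1-d-\alpha}+CR^{1-\alpha}\leq CR^dv^{1-d-\alpha}.
\]
This variable must be at least $R/2$. Therefore
\begin{equation}\label{bound2}
\Pr E(R,t)\leq C\,\frac{t^{\alpha+d-1}}{R^\alpha},
\end{equation}
and again the bound is trivial for larger $t$. Since $\alpha/(\alpha+d-1)=\theta_*$, we conclude that {\em for $\lambda>1$, no exact network has $\dmin<\theta_*$.}

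The crowding of hubs also explains the cutoff. In an exact network, a site of degree $k$ needs $k/2$ sites of degree at least $c_1^dk$ within its range. In a $2$-bounded placement the conditional mean of their number is at most $Ck^{2-\lambda}$, which is too small for large $k$. So {\em no wiring of a $2$-bounded placement is exact.}

\section{A hierarchy of roads}\label{roads}

To attain the bounds we arrange the hubs along roads, with longer hops on sparser roads. Fix $\beta>0$ and let $\theta$ be given by~(\ref{theta}). Level $n\geq n_0$ has a hop length $h_n$ and a spacing $L_n$,
\[
h_n=2^n,\qquad L_n=b\,h_n^{1+\beta/(d-1)}.
\]
The parameters $b>0$ and $n_0\geq3$ will be chosen later, always so that $L_{n_0}\geq100\,h_{n_0}$. From now on $C$ and $c$ do not depend on $b$, $n_0$ or the level, while $C'$ may depend on $b$ and $n_0$. Distances in this section are in the maximum norm. Ties are always broken lexicographically, which respects translations.

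An {\em $s$-net} is a set of sites at mutual distances at least $s$, such that every site is at distance less than $s$ from the set. A homogeneous $s$-net is obtained by random sequential adsorption. Give the sites independent uniform labels, visit them in increasing order, and accept a site unless an accepted one lies at distance less than $s$. This is well defined on the infinite lattice: there are only exponentially many chains of $n$ such short steps from a site, and each has decreasing labels with probability $1/(n+1)!$.

For each level take in this way an $L_n$-net $T_n$, whose points are {\em towns}, and an $h_n$-net $S_n$. Join $u\in T_n$ to every $w\in T_{n+1}$ with $\|u-w\|\leq3L_{n+1}$ by a {\em road} of level $n$. The road is the path of $\|u-w\|$ steps in which every coordinate moves by one toward its target until it arrives. A {\em station} of level $n$ is a point $z\in S_n$ at distance less than $h_n$ from a road of level $n$. Its {\em cube} is $z+\{0,\dots,h_n-1\}^d$. Cubes of the same level are disjoint.

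Two different stations, one of level $n$ and the other of level $n$ or $n+1$, are {\em adjacent} if they are within $3h_n$ of each other. Any two sites in their cubes are then within $5h_n$. A station is adjacent to at most $C$ others.

\paragraph{Stations are sparse.}
Consider a cube of side $s\geq h_n$. Each town starts at most $C$ roads, so at most $C(1+s/L_n)^d$ roads of level $n$ pass within $h_n$ of the cube. A road is a geodesic of length at most $CL_n$, so it accounts for at most $C\min(s,L_n)/h_n$ stations in the cube. The number of level-$n$ stations in the cube is therefore at most
\begin{equation}\label{count}
C\Big[\frac s{h_n}+\Big(\frac s{h_n}\Big)^d\Big(\frac{h_n}{L_n}\Big)^{d-1}\Big].
\end{equation}
Conversely, every town $u\in T_n$ starts a road longer than $L_{n+1}-1$: take the point of $T_{n+1}$ nearest to a site at distance $\lfloor2L_{n+1}\rfloor$ from $u$. The first $L_n/4$ steps of this road pass at least $cL_n/h_n$ stations. These lie at distance less than $L_n/2$ from $u$, so different towns give different stations. Towns have density at least $(3L_n)^{-d}$. Together with~(\ref{count}) for $s\to\infty$, this shows that the density $\sigma_n$ of level-$n$ stations satisfies
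\begin{equation}\label{sigma}
\sigma_n\asymp\frac1{h_nL_n^{d-1}}=b^{1-d}h_n^{-d-\beta}.
\end{equation}

\paragraph{Routes are short.}
Let $u_n(x)$ be the point of $T_n$ nearest to the site $x$. Let $z(x)$ be the point of $S_{n_0}$ nearest to $u_{n_0}(x)$, which is a station. Given $x$ and $y$, let $N\geq n_0$ be the first level with $L_N\geq\|x-y\|$. By the triangle inequality, consecutive towns in the list
\[
u_{n_0}(x),\dots,u_N(x),\ u_{N+1}(x),\ u_N(y),\dots,u_{n_0}(y)
\]
are joined by roads, two of each level $n\leq N$. On a road of level $n$ mark every $h_n$-th site and both ends, and replace each mark by the nearest point of $S_n$. This gives a {\em route} of stations from $z(x)$ to $z(y)$, in which consecutive stations are equal or adjacent. The level-$n$ stations of the route lie within $5L_{n+1}$ of $x$ or of $y$. The total number of stations is at most
\begin{equation}\label{route}
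C\sum_{n\leq N}\frac{L_n}{h_n}\leq C\,\frac{L_N}{h_N}=C\,b^{1-\theta}L_N^\theta\leq C'(1+\|x-y\|)^\theta .
\end{equation}

\section{Embedding of scale-free networks}\label{greedy}

Let $\lambda>2$, and let $A>0$ be arbitrary. Fix $q\geq1$ and $\theta\in[\theta_q,1)$. The corresponding $\beta$ in~(\ref{theta}) satisfies $\beta\geq q(\alpha-d)$. We build the roads with this $\beta$ and with $b\geq1$.

\paragraph{The placement.}
Choose an integer $a\geq m$ with $Aa^{1/d}>5\sqrt d$. Let $W_n$ be the window of degrees $ah_n^d\leq k<ah_{n+1}^d$. Its probability is $P(W_n)\asymp h_n^{-\alpha}$. Let $P_n$ be $P$ conditioned on $W_n$.

Each station independently chooses a uniformly random site of its cube. A chosen site is a {\em hub}, and its {\em level} is the highest level of a station that chose it. This level is almost surely finite, because $\sum\sigma_n<\infty$.

Consider distinct sites $x_1,\dots,x_p$ and levels $n_1\geq\dots\geq n_p$. For each $x_i$ to be a hub of level $n_i$, it must be chosen by a station of that level, and these stations must be different. Given the stations, this has probability at most $\prod_i h_{n_i}^{-d}$. It also requires that $x_1$ lie in a cube of level $n_1$, which has probability $\sigma_{n_1}h_{n_1}^d$. By~(\ref{sigma}),
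\begin{equation}\label{joint}
\Pr(x_i\text{ is a hub of level }n_i,\ i=1,\dots,p)\leq Cb^{1-d}\,h_{n_1}^{-\beta}\prod_{i=1}^ph_{n_i}^{-d}.
\end{equation}
For $p\leq q$ we have $h_{n_1}^{-\beta}\leq\prod_ih_{n_i}^{d-\alpha}$. The probability in~(\ref{joint}) is then at most
\begin{equation}\label{eta}
\eta\prod_{i=1}^pP(W_{n_i}),\qquad\text{with }\eta=Cb^{1-d}.
\end{equation}
We take $b$ large enough that $\eta<1/(2q)$.

Let $\delta_n$ be the probability that a given site is a hub of level $n$, and let $\delta=\sum_n\delta_n$. By~(\ref{eta}), $\delta_n\leq\eta P(W_n)$ and $\delta\leq\eta$. The windows are disjoint, so
\[
\tilde P=\frac{P-\sum_n\delta_nP_n}{1-\delta}
\]
is a probability distribution, with $1-\eta\leq\tilde P(k)/P(k)\leq(1-\eta)^{-1}$. Given the hubs and their levels, draw the degrees independently, from $P_n$ at hubs of level $n$ and from $\tilde P$ elsewhere. Every degree then has exactly the distribution $P$. The placement is a translation-covariant function of independent variables attached to the sites. It is therefore homogeneous and {\em mixing}, meaning that any two events become independent as one is translated to infinity.

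\paragraph{Correlations.}
To evaluate $g_q$, split the probability in~(\ref{g}) according to which of the $q$ sites are hubs. The term without hubs contributes between $(1-q\eta)(1-\eta)^q$ and $(1-\eta)^{-q}$ to $g_q$. In any other term, the level of each hub is fixed by the window that contains its degree. By~(\ref{eta}) such a term contributes at most $\eta(1-\eta)^{-q}$. Given $\varepsilon>0$, we can therefore fix $b$ so that
\begin{equation}\label{close}
|g_q-1|\leq\varepsilon
\end{equation}
for all choices of sites and values.

The placement also satisfies~(\ref{H}) with our $\beta$, and with any integer $q'\geq\beta/(\alpha-d)$ in place of $q$. Indeed, split the probability that $q'$ sites have ranges at least $s$ in the same way. The term without hubs is at most $Cs^{-q'\alpha}\leq Cs^{-q'd-\beta}$. A hub with range at least $s$ has $h_n\geq cs$. Summing~(\ref{joint}) over such levels, a term with $p\geq1$ hubs is at most $Cs^{-\beta-pd}s^{-(q'-p)\alpha}\leq Cs^{-q'd-\beta}$. Hence the lower bounds (\ref{bound1}) and~(\ref{as}) hold with exponent $\theta$.

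\paragraph{Saturation.}
The algorithm might waste the links of a hub before it reaches the next hub on the road. To rule this out, let $D(z)$ be the number of sites $y\neq z$ with $|y-z|\leq r_y$. By (a), the site $z$ has at most $D(z)$ links.

The contribution to $D(z)$ of sites that are not hubs is dominated by a sum of independent Bernoulli variables, one for each $y$, with means at most $C|y-z|^{-\alpha}$. The total mean is finite, so this contribution has an exponential tail. A hub of level $n$ has range at most $Ch_n$. At most $C$ such hubs can reach $z$, and the probability that any does is at most $C\sigma_nh_n^d\leq C2^{-n\beta}$. So the hubs contribute more than $Cn$ with probability at most $C2^{-n\beta}$. Altogether,
\begin{equation}\label{D}
\Pr(D(z)\geq s)\leq Ce^{-cs}.
\end{equation}

This also shows that the algorithm is well defined on the infinite lattice, with independent uniform times for the turns. Let $G$ be the graph of all pairs allowed by (a). The turn of a site is affected directly only by earlier turns within two steps in $G$. By~(\ref{as}) applied to $G$, for large $n$ all sites within $2n$ steps of the origin lie in the ball of radius $n^{2/\theta}$. By~(\ref{D}) and the Borel--Cantelli lemma, their degrees in $G$ are then at most $C\ln n$. There are thus at most $(C\ln n)^{2n}$ chains of $n$ direct influences ending at the origin. Each has its times in the required order with probability $1/(n+1)!$. So, almost surely, every turn depends on finitely many others. The resulting network is again homogeneous and mixing.

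\paragraph{Chemical distances.}
Call a site $x$ {\em clear} if, for every $n\geq n_0$, all sites $z$ with $\|z-x\|\leq6L_{n+1}$ have $D(z)<ah_n^d$. By~(\ref{D}), a site fails to be clear with probability at most
\[
C\sum_{n\geq n_0}L_{n+1}^d\exp(-cah_n^d).
\]
Fix $n_0$ so that this is less than $1/2$.

Let $x$ and $y$ be clear, and follow the route from $z(x)$ to $z(y)$. The hub chosen by a level-$n$ station of the route lies within $6L_{n+1}$ of $x$ or of $y$, and its preassigned degree is at least $ah_n^d$. It is therefore never saturated. The hubs of adjacent stations, the lower of which has level $n$, are at Euclidean distance at most $5\sqrt d\,h_n<Aa^{1/d}h_n$. This is inside both ranges, so by (b) the two hubs are linked, or coincide. The route is thus a path in the network, whatever the order of the turns.

Let $\mathcal B$ be the set of hubs chosen by the stations $z(x)$, as $x$ runs over the clear sites. Each such hub is within $CL_{n_0}$ of its $x$, so $\mathcal B$ has positive density. By~(\ref{route}),
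\[
l(u,w)\leq C'|u-w|^\theta\qquad\text{for all }u,w\in\mathcal B .
\]
Let $\mathcal C$ be the infinite cluster that contains $\mathcal B$. By mixing, $\Pr(0,x\in\mathcal C)\to\Pr(0\in\mathcal C)^2>0$. For $x\in\mathcal C$, let $x'$ be the chemically nearest site of $\mathcal B$. The variables $l(x,x')$ and $|x-x'|$ are finite, and their laws do not depend on $x$. For $x,y\in\mathcal C$,
\[
l(x,y)\leq l(x,x')+l(y,y')+C'\big(|x-y|+|x-x'|+|y-y'|\big)^\theta .
\]
This gives the upper half of~(\ref{def}), and (\ref{bound1}) gives the lower half.

We have proved the following. {\em Let $d\geq2$, $\lambda>2$, $A>0$, $q\geq1$ and $\varepsilon>0$. For every $\theta\in[\theta_q,1)$ there is a homogeneous, mixing placement with $|g_q-1|\leq\varepsilon$, on which the embedding algorithm produces an infinite cluster with $\dmin=\theta$. No $q$-bounded placement gives $\dmin<\theta_q$. In particular, Eq.~(\ref{old}) is the least exponent over all homogeneous placements.}

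\section{Embedding without a cutoff}\label{exact}

By~(\ref{D}), the degrees realized in Section~\ref{greedy} still fall short of the preassigned tail. We now construct an exact network, in which every station carries a whole crowd of hubs. Let $\lambda>1$ and $m\geq3$, and build the roads with $\beta=\alpha$, so that $\theta=\theta_*$. In the construction, $C$ and $c$ depend only on $d$, $\lambda$ and $m$. We choose $b$, then $n_0$, and finally $A$.

\paragraph{Degrees of the stations.}
A station of degree $k$ will occupy $2k$ sites, so such stations should have density $P(k)/(2k)$. Put
\[
F(k)=\sum_{j\geq k}\frac{P(j)}{2j}\asymp k^{-\lambda},\qquad
\Sigma_n=\sum_{j\geq n}\sigma_j\asymp b^{1-d}h_n^{-d\lambda},
\]
where we used~(\ref{sigma}). Take $n_0$ so large that $\Sigma_{n_0}<F(m)$. Each station of level $n$ independently draws $U$ uniformly from $(\Sigma_{n+1},\Sigma_n)$, and takes the degree $k$ for which $F(k+1)\leq U<F(k)$. Then
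\begin{equation}\label{size}
k\asymp fh_n^d,\qquad f=b^{(d-1)/\lambda}.
\end{equation}
The density $\nu(k)$ of stations of degree $k$ is the length of $[F(k+1),F(k))\cap(0,\Sigma_{n_0})$. Hence $2k\nu(k)\leq P(k)$, with equality for all $k$ above some $k_*$.

\paragraph{The placement.}
Tile the lattice with cubic {\em blocks} of side $H$, a multiple of $4$, with a uniformly random offset. Tile each block with $M=H^d/2$ dominoes along the first axis, each having a left and a right site. Choose $H$ so that $M\geq\max(2k_*,4d)$. Call a domino {\em spare} if its second coordinate, measured from the corner of its block, is divisible by $4$. A quarter of the dominoes are spare, and every cube of level $n$ contains at least $h_n^d/16$ of them.

Going up through the levels, let each station of degree $k$ take the first $k$ spare dominoes in its cube that are still free. There are always enough. By (\ref{count}) and~(\ref{size}), the stations of lower levels have taken from a cube of level $n$ at most
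\[
Cfh_n^d\sum_{n_0\leq j<n}\Big[\Big(\frac{h_j}{h_n}\Big)^{d-1}+\Big(\frac{h_j}{L_j}\Big)^{d-1}\Big]\leq Cfh_n^d
\]
dominoes. The station itself needs at most $Cfh_n^d$. It suffices to fix $b$ so small that the total is below $h_n^d/16$.

The dominoes taken by a station form a {\em group}, whose sites all receive the degree of the station. The dominoes left in a block, at least $3M/4$ of them, also form a group. Its sites receive a common degree, drawn independently of everything else with probabilities proportional to $P(k)-2k\nu(k)$. This degree lies between $m$ and $k_*$. The weights $P(k)-2k\nu(k)$ add up to the probability that a site belongs to the group of a block. So every site has exactly the degree distribution $P$, and the placement is homogeneous.

\paragraph{The wiring.}
A group of degree $k$ has some number $N\geq k$ of dominoes. Number them lexicographically, and link the left site of domino $i$ to the right sites of dominoes $i,i+1,\dots,i+k-1$, modulo $N$. Every site now has exactly $k$ links. The link from left $i$ to right $i+j$ is said to be of {\em type} $j$.

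To {\em splice} two links from different groups, delete both, and join the left end of each to the right end of the other. This standard switch preserves all degrees. We make three kinds of splices, using each link at most once:
\begin{itemize}
\item For every two blocks that share a face, splice a type-$0$ link of each.
\item Splice the type-$0$ link of every domino taken by a station with a type-$0$ link of the block in which that domino lies.
\item For every two adjacent stations, splice a type-$1$ link of each.
\end{itemize}
Each group allots its links to its partners in lexicographic order, with stations of lower level first. A block needs at most $2d+M/4\leq3M/4$ links of type $0$, so it has enough. A station needs at most $C$ links of type $1$. By~(\ref{size}) it has enough, and also has $k\geq5$, once $n_0$ is large. No multiple links arise: splices between the same two groups use disjoint dominoes.

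Links inside a level-$n$ station, or from it to an adjacent station of level $n$ or $n+1$, have length at most $5\sqrt d\,h_n$. Both of their ends have degrees at least $cfh_n^d$. All other links have length at most $2\sqrt d\,H$. So (a) holds as soon as $A$ exceeds a constant $A_0(d,\lambda,m)$, and the network is exact.

\paragraph{Chemical distances.}
The group of a block remains connected through its links of types $1$ and $2$, which exist because $m\geq3$. It is linked to the groups of the neighboring blocks, and to every site that stations have taken from the block. Hence any site $x$ reaches the group of the station $z(x)$ in at most $C'$ steps.

The group of a station is a complete bipartite graph with $k$ sites on each side, from which at most two perfect matchings have been deleted. Since $k\geq5$, any two sites on the same side keep a common neighbor, so the diameter is at most $3$. A route therefore costs at most four links per station, and (\ref{route}) bounds the distance between any two sites.

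Together with~(\ref{bound2}), this proves our second result. {\em Let $d\geq2$, $\lambda>1$, $m\geq3$ and $A\geq A_0(d,\lambda,m)$. There is a homogeneous, connected network on $\Z^d$ whose degree distribution is exactly~(\ref{P}), whose links all satisfy $|x-y|\leq A\min(k_x,k_y)^{1/d}$, and in which
\[
l(x,y)\leq C'|x-y|^{(\lambda-1)/(\lambda-1/d)}\qquad\text{for all sites }x,y .
\]
It has $\dmin=\theta_*$, and no exact network has a smaller exponent.}

\section{Discussion}\label{discussion}

We have found the least chemical distance exponent that a scale-free network can have under the range rule of~\cite{rcbh,brch}. Their formula~(\ref{old}) is a sharp bound for all placements. It is the first of a sequence $\theta_1<\theta_2<\dots$ of sharp bounds, one for each order of correlation that is kept bounded, and the sequence tends to the value $1$ of independent degrees. Their cutoff is unavoidable when pair correlations are bounded, but disappears when hubs may crowd together. Removing it amounts to replacing $\lambda$ by $\lambda+1$ in~(\ref{old}). This covers the distributions of infinite mean, $1<\lambda\leq2$, whose embeddability was left undecided in~\cite{brch}.

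The closest rigorous results are the lower bounds of Hirsch~\cite{hirsch} and L\"uchtrath~\cite{luchtrath}, which require independence or a polynomial decay of correlations between whole boxes. The bound~(\ref{bound1}) requires no decay at all. Section~\ref{greedy} shows that linear growth does not follow from mixing, even when all correlations up to any fixed order are arbitrarily weak. The same conclusions hold for the model of Warren, Sander and Sokolov~\cite{wss}, in which a site links to everything within its range, since the two sides of our argument use only the rule $|x-y|\leq\max(r_x,r_y)$ and the links between consecutive hubs. The exact constructions of~\cite{dm,dj,jonasson} keep the degrees independent and control the mean length of the links. By Section~\ref{limits}, no construction with independent degrees can obey (a).

The idea of a hierarchy of ever faster and sparser roads is taken from Aldous~\cite{aldous} and Kendall~\cite{kendall}. In Kendall's model, roads are Poisson lines whose speeds have intensity $v^{-\gamma}dv$, and travel times scale as $r^{(\gamma-d)/(\gamma-1)}$; see also~\cite{blanc}. For $\gamma=d(\lambda-1)$ this is the exponent~(\ref{old}). Those models have no degrees to realize. What is added here is the optimality of the exponent over all placements, its dependence on $q$, and its realization with a prescribed degree distribution. Percolation under $q$-wise independence was studied by Benjamini, Gurel-Gurevich and Peled~\cite{bgp}, who were concerned with the existence of an infinite cluster.

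Two questions remain. For $q\geq2$ our placements satisfy~(\ref{close}) for any prescribed $\varepsilon>0$, but are not exactly $q$-wise independent. The lower bound applies to exactly $q$-wise independent degrees, and we do not know whether it is attained among them. Also, all our results are for fixed $A$ on the infinite lattice. They do not address the finite-size regimes of~\cite{brch} in which $A$ grows with the lattice.

\end{document}
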